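\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\textbf{Symplectic structures on stacks in categories beyond characteristic zero}}
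\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, To\"en constructs symplectic and Lagrangian structures on moduli of objects from Calabi-Yau structures on stacks in dg-categories. We extend his theorem to every ring $k$ in which $2$ is invertible. Let $p$ be the least prime not invertible in $k$. For a Calabi-Yau dg-category of dimension $d$, our hypothesis is that topological Hochschild homology vanishes below degree $6-2p-d$. It holds for all smooth and proper dg-categories without negative Hochschild cohomology. We prove that the bound is optimal for every odd $p$, and that in every positive characteristic some Calabi-Yau dg-category has a moduli stack with no shifted symplectic structure.
\end{abstract}

\tableofcontents

\section*{Introduction}

To\"en \cite[Th.~2.5, Cor.~2.6]{to} proves that a relative Calabi-Yau structure of dimension $d$ on a morphism $f:\TT\to\TT'$ of stacks in dg-categories gives a symplectic form of degree $3-d$ on the stack of objects $\M^{\TT'}$, and a Lagrangian structure on $\M^{\TT}\to\M^{\TT'}$. Brav and Dyckerhoff \cite{bd2} prove the analogue for left Calabi-Yau structures, and Pridham \cite{pr} gives non-commutative refinements. These results assume characteristic zero. They use the projection from negative cyclic homology onto closed $2$-forms, whose component in $\Omega^q$ has denominator $q!$. Every prime is thus inverted, and the HKR decomposition behind this projection fails in positive characteristic \cite{abm}.

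Shifted symplectic structures nevertheless make sense over other rings \cite[\S 6.1]{mrt}. In characteristic $p>2$, Fu \cite[\S 6]{fu} constructs one on the stack of perfect complexes and transports it to mapping stacks by the AKSZ method of \cite{ptvv}. This covers Calabi-Yau varieties. It does not apply to a general dg-category, which has no evaluation morphism.

In this note we treat dg-categories over any ring containing $1/2$. The idea is that a Chern character is more than a negative cyclic class: it comes from the genuine fixed points of $\THH$ under the finite subgroups of the circle. These fixed points are bounded below, and this forces the denominators to disappear. We obtain To\"en's theorem for all stacks in dg-categories whose trace is compatible with the genuine fixed points (theorem \ref{t1}). Over a $\mathbb{Q}$-algebra this is exactly his statement.

We then show that an \emph{ordinary} Calabi-Yau structure suffices as soon as
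$$\pi_i\THH(f)=0\qquad\text{for } i<6-2p-d,$$
where $p$ is the least prime not invertible in $k$ (theorem \ref{t2}). For instance, over any field of characteristic different from $2$, a smooth and proper dg-category with Serre functor $[d]$ and $\HH^{<0}=0$ has a $(2-d)$-shifted symplectic moduli stack. There is a parallel result for left Calabi-Yau structures (theorem \ref{t3}). It applies to every flat Calabi-Yau algebra over a ring containing $1/2$.

One would like to have no hypothesis at all, but that statement is false in every positive characteristic. Moreover the bound above cannot be lowered by one, for any odd $p$ (theorem \ref{t4}). For odd $p$ our counterexamples have negative dimension, and we do not know whether the hypothesis is needed when $d\geq0$. We do not treat the second theorem of \cite{to}, on monoidal categories.

\medskip

Outside the last section, $k$ is a commutative ring containing $1/2$, and $p$ is the least prime not invertible in $k$. We put $c=6-2p$. If $k$ is a $\mathbb{Q}$-algebra then $p=\infty$, and conditions involving $p$ or $c$ are void. Degrees are homological, and ``$e$-connective'' means $\pi_i=0$ for $i<e$. Tensor products and quotients are derived. Hochschild homology $\HH$ and negative cyclic homology $\HC^-$ are relative to $k$.

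\section{The HKR morphism and its denominators}

A presheaf is a functor on simplicial commutative $k$-algebras. For presheaves of spectra we write $\Hom$ for the mapping spectrum, and for a prestack $X$ we put $\Gamma(X,F)=\Hom(\Sigma^\infty_+X,F)$.

Let $\Omega^q(A)=\wedge^q\mathbb{L}_{A/k}$. Let $\A_n$ be the left Kan extension, from polynomial algebras, of the complex $\Omega^2\to\dots\to\Omega^n$ with $\Omega^2$ in degree $0$. We put $\A^{2,cl}=\lim_n\A_n$. A closed $2$-form of degree $e$ on $X$ is a point of $\Omega^\infty\Gamma(X,\A^{2,cl}[e])$, as in \cite{ptvv,mrt}. We say that a $2$-form is closed if it underlies such a point, and likewise for $q$-forms.

\medskip
\textbf{Denominators.} Replace $\Omega^q$ by $\Omega^q\otimes_\Z\frac1{q!}\Z$ in these definitions, the differential being $d$ tensored with the inclusion $\frac1{q!}\Z\subset\frac1{(q+1)!}\Z$. This gives presheaves $\tilde\A_n$ and $\tilde\A=\lim_n\tilde\A_n$. Let $\Q_n$ be the cone of $\A_n\to\tilde\A_n$. The successive fibres of the tower $(\Q_n)$ are
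\begin{equation}\label{e1}
\Omega^q\otimes_k(k/q!)\,[2-q].
\end{equation}
The complex $k/q!$ lies in degrees $0$ and $1$, and vanishes for $q<p$. We write $C_m\subset S^1$ for the subgroup of order $m$.

\begin{prop}\label{p1}
The formula $\pi_q(a_0\otimes\dots\otimes a_q)=a_0\,da_1\cdots da_q\otimes\frac1{q!}$ defines a morphism $\mu:\HC^-(\OO)\to\tilde\A[2]$. The composites $\HC^-(\OO)\to\Q_n[2]$ factor through a morphism of towers
$$o_n:\HH(\OO)^{hC_{n!}}\longrightarrow\Q_n[2].$$
These morphisms are $k$-linear and natural in the pair $(k,A)$.
\end{prop}

\textit{Proof:} The circle action on $\HH$ is described by the normalized mixed complex $(\bar C(A),b,\mathsf B)$, see \cite{ho}. We have $\pi_qb=0$ and $\pi_{q+1}\mathsf B=d\pi_q$ \cite[\S 2.3]{lo}. On $\bar C(A)[[u]]$, define $\mu$ to be $\pi_{i+2}$ on $u^i\bar C_{i+2}(A)$ and zero on the other components. Its projection to $\tilde\A_n[2]$ factors through $\HC^-/u^{n-1}$. This functor preserves sifted colimits, so the construction extends from polynomial algebras to all $A$.

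The Gysin sequence identifies $\HH^{hC_m}$ with the cone of $mu:\HC^-[-2]\to\HC^-$. Restriction from $C_{mm'}$ to $C_m$ is induced by $m'$ on the source and the identity on the target. Multiplication by $n!$ defines a chain map $\tilde\A_n\to\A_n$. Hence $\mu\circ(n!\,u)$ lifts to $\A_n[2]$, compatibly with $n$. We define $o_n$ to be the induced map on cones. \fin

\textbf{A vanishing lemma.} Let $\C$ be the smallest class of presheaves of spectra which is stable under colimits and extensions and contains $\Sigma^\infty_+B\Ga^n$ for all $n\geq0$. Here $B\Ga$ is the presheaf $A\mapsto\Omega^\infty(A[1])$. The class $\C$ is stable under $\otimes_\Sp$, and under tensor product with connective spectra. The next lemma combines Bott's vanishing theorem for forms on a classifying space with the idea of the Breen-Deligne resolution.

\begin{lem}\label{l1}
\begin{enumerate}
\item If $F\in\C$ and $V$ is a $k$-module in degree $0$, then $\Hom(F,\Omega^q\otimes_kV)$ lies in degrees $\leq-q$.
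\item The presheaf $\THH(\OO)[1]$ belongs to $\C$.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ It suffices to treat $B\Ga^n$. On its bar construction, $\Omega^q\otimes V$ is the cosimplicial module $\Sym(U)\otimes\wedge^qU\otimes V$, where $U$ corresponds to $k^n[-1]$. The dual of Illusie's d\'ecalage formula \cite[I.4.3.2]{il} gives $\wedge^qU\simeq\Sym^q(k^n)[-q]$. The claim follows by Eilenberg-Zilber.

$(2)$ An endofunctor of connective spectra which preserves sifted colimits is the same as a functor on finite free $\Sp$-modules. Such functors are therefore generated under colimits by the functors $W\mapsto\Sigma^\infty_+(\Omega^\infty W)^n$. Apply this to the identity functor and take $W=A[1]$. We get $\OO[1]\in\C$. The semi-simplicial skeleta of the cyclic bar construction filter $\THH(\OO)[1]$ exhaustively, with quotients $(\OO[1])^{\otimes_\Sp(n+1)}$ for $n\geq0$. These lie in $\C$. \fin

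\section{Genuine fixed points}

By a \emph{genuine spectrum} we mean an $S^1$-spectrum which is genuine for the finite subgroups. It has fixed points $N^{C_m}$ and geometric fixed points $\Phi^{C_m}N$. We write $N^{S^1}$ for the mapping spectrum from the unit to $N$. It maps compatibly to $N^{hS^1}$ and to all the $N^{C_m}$. We use the following standard facts, for which see \cite{hhr,bm,norm,ma}.

\begin{itemize}
\item For $G$ finite cyclic, $N^G$ has a natural finite filtration with quotients $(\Phi^HN)_{h(G/H)}$, $H\subset G$. The functors $\Phi^H$ are symmetric monoidal, preserve colimits and are jointly conservative.
\item There is a $t$-structure which is read off from the spectra $N^{C_m}$. An object is $e$-connective if and only if all the $\Phi^{C_m}N$ are.
\item The forgetful functor to spectra with a circle action has a fully faithful right adjoint $V\mapsto V^b$, with $(V^b)^G=V^{hG}$. Objects of its image are called Borel.
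\item $\THH$ is a Morita invariant symmetric monoidal functor from small spectral categories to genuine spectra, and $\Phi^{C_m}\THH\simeq\THH$ naturally and multiplicatively.
\end{itemize}

Put $R=\THH(k)$. For dg-categories over $k$ we have
\begin{equation}\label{e2}
\THH(T\otimes_kT')\simeq\THH(T)\otimes_R\THH(T').
\end{equation}
This holds for the underlying spectra, hence on all geometric fixed points, hence genuinely. On underlying spectra we also have $\THH(T)\otimes_Rk\simeq\HH(T)$. We define
$$\bk=\tau_{\geq c}(k^b),\qquad\bH(A)=\bk\otimes_R\THH(A).$$
Since $c\leq0$, the spectrum with circle action underlying $\bH(A)$ is $\HH(A)$. In particular there is a morphism $\bH^{S^1}\to\HC^-(\OO)$.

\begin{lem}\label{l2}
Let $G$ be finite cyclic and $M$ an $e$-connective $R$-module in $G$-spectra. For every $k$-module $V$ in degree $0$, the spectrum
$$\Hom\big((M\otimes_R\THH(\OO))^G,\ \Omega^q\otimes_kV[4-q]\big)$$
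lies in degrees $\leq5-e-2q$.
\end{lem}

\textit{Proof:} The presheaf $\Phi^H(M\otimes_R\THH(\OO))$ is the realization of
$$\Phi^HM\otimes_\Sp(\Phi^HR)^{\otimes\bullet}\otimes_\Sp\THH(\OO).$$
It lies in $\C[e-1]$ by lemma \ref{l1}$(2)$. So do its homotopy orbits, and therefore so does $(M\otimes_R\THH(\OO))^G$. We conclude by lemma \ref{l1}$(1)$. \fin

\begin{prop}\label{p2}
The composite $\bH^{S^1}\to\HC^-(\OO)\to\tilde\A[2]$ has a canonical lift
$$\nu:\bH^{S^1}\longrightarrow\A^{2,cl}[2].$$
\end{prop}

\textit{Proof:} If $p=\infty$ then $\tilde\A=\A^{2,cl}$. Assume $p<\infty$. By proposition \ref{p1}, it suffices to show that the morphism of towers
$$o_n:\bH^{C_{n!}}\longrightarrow\Q_n[2],\qquad n\geq p,$$
has a contractible space of null-homotopies.

Let $G$ be any finite cyclic group. Apply lemma \ref{l2} with $e=c$ to the two homology groups of $k/q!$. It shows that the piece (\ref{e1}) contributes to $\Hom(\bH^G,\Q_n[2])$ only in degrees
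$$\leq6-c-2q=2p-2q.$$
Only $q\geq p$ occurs. Hence the space of maps $\bH^G\to\Q_n[2]$ is discrete, and it injects into the set of maps to $\Q_p[2]=(\Omega^p/p)[4-p]$. It remains to prove that, for $G=C_{n!}$, the class
$$o\in\pi_0\Hom(\bH^G,\Q_p[2])$$
induced by $o_n$ is zero.

Choose a morphism $F\to\bk$ of $R$-modules in $G$-spectra, where $F$ is a sum of modules $R\otimes(G/H)_+[c]$, which is surjective on $\pi_c$ of all fixed points. Its cone is $(c+1)$-connective. By the same estimate, the cone contributes only in negative degrees. It is therefore enough to show that $o$ vanishes on each summand of $F$.

Such a summand is given by a class $\alpha\in\pi_c(k^{hH})=H^{2p-6}(H,k)$. The restriction of $o$ to it is the composite
\begin{equation}\label{e3}
\THH(A)^H[c]\xrightarrow{\ \alpha\ }\HH(A/k)^{hH}\xrightarrow{\mathrm{transfer}}\HH(A/k)^{hG}\longrightarrow(\Omega^p_{A/k}/p)[4-p].
\end{equation}
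Let $k_0=\Z[1/(p-1)!]$, which maps to $k$. The group $H$ is cyclic and $2p-6$ is even, so $\alpha=\lambda\alpha_0$ with $\lambda\in k$ and $\alpha_0\in H^{2p-6}(H,k_0)$. By the last assertion of proposition \ref{p1}, the morphism (\ref{e3}) factors through the analogous morphism over $k_0$,
$$\THH(A)^H[c]\longrightarrow(\Omega^p_{A/k_0}/p)[4-p].$$
Now $k_0/p$ is concentrated in degree $0$, which gains one degree. By lemma \ref{l2} over $k_0$, this last morphism belongs to a mapping spectrum lying in degrees $\leq5-c-2p=-1$. It is therefore null. \fin

\section{Stacks in dg-categories}

We use the stacks in dg-categories of \cite[D\'ef.~2.1]{to}. Such a stack assigns to each $A$ an $A$-linear dg-category $\TT(A)$, functorially up to Morita equivalence and with \'etale descent. No base change condition is imposed. Its stack of objects is $\M^\TT$. For a morphism $f:\TT\to\TT'$, we denote by $\HH(f)$ and $\THH(f)$ the fibres of the induced maps.

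\medskip
\textbf{Calabi-Yau structures.} Following \cite{to}, a \emph{pre-Calabi-Yau structure} of dimension $d$ on $f$ is an $S^1$-equivariant $\HH(\OO)$-linear morphism $t:\HH(f)\to\HH(\OO)[-d]$. It induces a structure $t'$ of dimension $d-1$ on $\TT'$. Composition followed by $t$ or $t'$ gives pairings
$$\TT(A)(x,y)\otimes_A\TT(A)_f(y,x)\to A[-d],$$
$$\TT'(A)(x',y')\otimes_A\TT'(A)(y',x')\to A[1-d],$$
where $\TT(A)_f(y,x)$ is the fibre of $f$ on morphisms. The structure is \emph{Calabi-Yau} if all these pairings are perfect. The absolute notion is the case $\TT'=0$.

\begin{df}\label{d1}
A \emph{genuine pre-Calabi-Yau structure} of dimension $d$ on $f$ is a morphism of presheaves of genuine $\THH(\OO)$-modules
$$\THH(f)\longrightarrow\bH[-d].$$
It is \emph{Calabi-Yau} if the underlying pre-Calabi-Yau structure is.
\end{df}

If $k$ is a $\mathbb{Q}$-algebra, both $\bH$ and $\HH(\OO)^b$ have vanishing geometric fixed points for $H\neq1$. They are then equivalent, and genuine structures are the same as ordinary ones.

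\medskip
\textbf{Existence of symplectic and Lagrangian structures.}

\begin{thm}\label{t1}
Let $k$ be a commutative ring containing $1/2$. Let $f:\TT\to\TT'$ be a morphism of stacks in dg-categories with a genuine pre-Calabi-Yau structure of dimension $d$.
\begin{enumerate}
\item The stack $\M^{\TT'}$ carries a canonical closed $2$-form $\omega$ of degree $3-d$. Its underlying $2$-form is $\pi_2(t'(Ch(\mathcal E')))$, where $\mathcal E'$ is the universal object.
\item The pull-back of $\omega$ to $\M^\TT$ has a canonical null-homotopy $h$.
\end{enumerate}
Over a $\mathbb{Q}$-algebra, $\omega$ and $h$ are those of \cite[Th.~2.5]{to}.
\end{thm}

\textit{Proof:} An object of $\TT(A)$ is a functor out of the unit spectral category. Applying $\THH$ to it gives a morphism $\Sigma^\infty_+\M^\TT\to\THH(\TT)^{S^1}$, natural in $\TT$, which lifts the Chern character. We obtain
$$\mathrm{cone}\big(\Sigma^\infty_+\M^\TT\to\Sigma^\infty_+\M^{\TT'}\big)\longrightarrow\THH(f)^{S^1}[1]\longrightarrow\bH^{S^1}[1-d]\xrightarrow{\ \nu\ }\A^{2,cl}[3-d].$$
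This morphism is the pair $(\omega,h)$. The component of $\nu$ in $\Omega^2$ is $\pi_2$, because $2$ is invertible. Over a $\mathbb{Q}$-algebra, $\nu=\mu$ is the projection used in \cite{to}. \fin

A $2$-form on a stack with tangent complexes gives a pairing on them. To compute it, take tangent vectors at an $A$-point with values in connective modules $I$ and $J$. They define a point over the square-zero extension $A'=A\oplus I\oplus J$, and one applies the projection $\Omega^2(A')\to I\otimes_AJ$ to the value of the form. The words \emph{symplectic} and \emph{Lagrangian} refer to these pairings. For Artin stacks locally of finite presentation they have their usual meaning.

Let $E\in\TT(A)$ and $B=\End(E)$. The functors $\Perf(B\otimes_AA')\to\TT(A')$ turn deformations of the free $B$-module into deformations of $E$. As in the proof of \cite[Cor.~2.6]{to}, we need this to identify $B[1]$ with the tangent complex at $E$. It does for all the stacks of the next two sections, by the deformation theory of modules.

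\begin{cor}\label{c1}
In theorem \ref{t1}, suppose that the structure is Calabi-Yau and that the tangent complexes of both stacks are given by $\End(E)[1]$. Then $\omega$ is symplectic and $h$ is Lagrangian.
\end{cor}

\textit{Proof:} Let $E\in\TT'(A)$ and $B=\End(E)$. By linearity, $t'$ induces the map $t_0\otimes\mathrm{id}$ on $\HH(B/A)\otimes_A\HH(A'/A)$, where $t_0:\HH(B/A)\to A[1-d]$ is the induced trace. Two tangent vectors $a\otimes i$ and $b\otimes j$ twist the differential of $B\otimes_AA'$ by their sum $\theta$. The Hochschild class of the twisted module is $\sum_n1\otimes\theta^{\otimes n}$. Apply the Alexander-Whitney map. The part which is bilinear in $I,J$ and has length two in $A'$ is, with the Koszul signs understood,
$$ab\otimes(1\otimes i\otimes j)+ba\otimes(1\otimes j\otimes i).$$
Since $t_0$ is a trace, the two terms have the same image under $t_0\otimes\pi_2$. This cancels the factor $1/2$ in $\pi_2$. The pairing defined by $\omega$ is thus $(a,b)\mapsto\pm t_0(ab)$, which is perfect.

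Before $t_0$ is applied, the computation is natural in $B$. Apply it to $\End(E)\to\End(f(E))$ for $E\in\TT(A)$. It identifies the pairing defined by $h$ with the relative Calabi-Yau pairing, up to sign and shift. That pairing is perfect too. \fin

\section{Applications: ordinary Calabi-Yau structures}

A dg-category $T$ over $k$ defines a stack $A\mapsto\Perf(T\otimes_kA)$, whose stack of objects we denote by $\M^T$. For a dg-functor $f$, a pre-Calabi-Yau structure is then simply an $S^1$-equivariant morphism $\HH(f)\to k[-d]$.

\begin{thm}\label{t2}
Let $k$ contain $1/2$, and let $p$ be the least prime not invertible in $k$. Let $f:T\to T'$ be a dg-functor with a pre-Calabi-Yau structure $t$ of dimension $d$. Assume that
\begin{equation}\label{e4}
\pi_i\THH(f)=0\qquad\text{for }i<6-2p-d.
\end{equation}
Then the space of genuine refinements of $t$ is contractible. Consequently $\M^{T'}$ has a canonical closed $2$-form of degree $3-d$, with underlying form $\pi_2(t'(Ch(\mathcal E')))$, and $\M^T\to\M^{T'}$ has a canonical isotropic structure. If $t$ is Calabi-Yau, they are symplectic and Lagrangian. If moreover $T'=0$, the stack $\M^T$ is symplectic of degree $2-d$.
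\end{thm}

\textit{Proof:} By (\ref{e2}), genuine structures are morphisms of $R$-modules $\THH(f)[d]\to\bk$. Ordinary structures are morphisms of $R$-modules $\THH(f)[d]\to k^b$. All the geometric fixed points of $\THH(f)$ are equivalent to its underlying spectrum. So (\ref{e4}) says that $\THH(f)[d]$ is $c$-connective as a genuine spectrum. Since $\bk=\tau_{\geq c}k^b$, the two mapping spaces agree. We conclude by theorem \ref{t1} and corollary \ref{c1}. \fin

For $T$ smooth and proper, $\M^T$ is locally an Artin stack of finite presentation \cite{tv}. In this case the hypothesis can be read on ordinary Hochschild homology.

\begin{cor}\label{c2}
If $T$ and $T'$ are smooth and proper, (\ref{e4}) is equivalent to the same vanishing for $\HH(f)$. In particular, let $T$ be smooth and proper over a ring containing $1/2$, with an equivalence of bimodules $T[d]\simeq T^\vee$. Suppose that $\HH^i(T\otimes_k\kappa/\kappa)=0$ for all $i<0$ and all residue fields $\kappa$ of $k$. Then $\M^T$ is symplectic of degree $2-d$.
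\end{cor}

\textit{Proof:} Represent $T$ by a dg-algebra $B$, and put $B^e=B\otimes_kB^{op}$. We have
$$\THH(B)\simeq B\otimes_{B^e}\big(B\otimes_{k\otimes_\Sp k}k\big).$$
The second factor is bounded below and the first is perfect over $B^e$. So $\THH(T)$ is bounded below, and likewise $\THH(T')$ and $\THH(f)$. As $R$ is connective with $\pi_0R=k$, the lowest non-zero homotopy groups of $\THH(f)$ and of $\HH(f)=\THH(f)\otimes_Rk$ agree.

In the second assertion, $\HH^i(T\otimes\kappa)$ is dual to $\HH_{i-d}(T\otimes\kappa)$. The perfect complex $\HH(T)$ is therefore $(-d)$-connective, which gives (\ref{e4}). It also shows that the map $\HH(T)\to k[-d]$ given by the bimodule equivalence is $S^1$-equivariant in a unique way. \fin

\textbf{Smooth algebras.} Let $B$ be a smooth dg-algebra, not necessarily proper. A \emph{left Calabi-Yau structure} is a class $\eta\in\HC_d^-(B)$ inducing an equivalence $B^![d]\simeq B$, where $B^!=\Hom_{B^e}(B,B^e)$; see \cite{bd1}. Let $\TT_B(A)$ be the dg-category of $B\otimes A$-modules which are perfect over $A$. Its stack of objects $\M_B$ is the one studied in \cite{tv,bd2}. Through the evaluation functor $B\otimes_k\TT_B(A)\to\Perf(A)$, any class $\eta\in\HC_d^-(B)$ defines a pre-Calabi-Yau structure $t_\eta$ on $\TT_B$.

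\begin{thm}\label{t3}
Let $B$ be a smooth dg-algebra of finite Tor-amplitude over $k$, with a left Calabi-Yau structure $\eta$ of dimension $d$. Suppose that $\HH(B)$ has Tor-amplitude $\leq d+2p-6$. Then $t_\eta$ has a canonical genuine refinement, and $\M_B$ is symplectic of degree $2-d$. Both amplitude conditions hold if $B$ is a flat algebra in degree $0$.
\end{thm}

\textit{Proof:} For $p=\infty$ the refinement is automatic, so let $p<\infty$ and put $s=d-c$. Fix $G=C_m$, and view $P=\THH(B)$ as an $R$-module in $G$-spectra. We claim:
\begin{enumerate}
\item[(a)] $P\otimes_Rk^b$ is Borel;
\item[(b)] $P\otimes_RV$ lies in degrees $\leq s$, for every $R$-module $V$ in degree $0$.
\end{enumerate}
Assertion (a) is a form of Kaledin's non-commutative Cartier isomorphism; compare \cite{mat}.

Call an $R$-module \emph{good} if it satisfies (a), and (b) with some bound in place of $s$. Good modules form a thick subcategory which contains $R$ and is stable under $(G/H)_+\otimes-$. Let $N$ be the norm from spectra to $G$-spectra. It is symmetric monoidal and preserves sifted colimits. It sends a finite cell module over a ring $E$ to an $N(E)$-module with a finite filtration, whose quotients are of the form $N(E)\otimes(G_+\wedge_HS^W)$ \cite[App.~A, B]{hhr}. The virtual representations $W$ belong to a finite list depending only on $G$ and on the range of dimensions of the cells.

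Edgewise subdivision gives $P\simeq N(B)\otimes_{N(B\otimes_\Sp B^{op})}N(B)$, with one of the actions on the last factor twisted by a generator of $G$. Extending scalars along $N(k\otimes_\Sp k)\to N(k)$, we rewrite this as
$$P\simeq N(B)\otimes_{N(B^e)}Y,\qquad Y=R\otimes_{N(k)}N(B).$$
By Lazard's theorem, $B$ is a filtered colimit of finite cell $k$-modules with cells in a fixed range. So $Y$ is a filtered colimit of good modules with a common bound in (b). A filtered colimit of uniformly bounded above Borel spectra is Borel, so $Y$ is good. Since $B$ is smooth, $N(B)$ is a compact $N(B^e)$-module. Hence $P$ is good.

Suppose that the least bound $s'$ in (b) is larger than $s$. The functor $V\mapsto\pi_{s'}(P\otimes_RV)$, with values in Mackey functors, is left exact. We show that it vanishes, by induction on the number of subgroups $H$ with $V^H\neq0$. Choose a minimal such $H$. The restriction of $P\otimes_RV$ to $H$ vanishes on proper subgroups, so its $H$-fixed points are
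$$\Phi^HP\otimes_{\Phi^HR}V^H\simeq\HH(B)\otimes_kV^H.$$
These lie in degrees $\leq s$. Our functor therefore vanishes on $\mathrm{Coind}_H^G\mathrm{Res}_HV$, and hence on the image of $V$ in that module. It vanishes on the kernel by induction, because the kernel is zero at $H$. This contradicts the choice of $s'$ and proves (b).

By (a), $(k^b\otimes_R\THH(B))^{S^1}=\HC^-(B)$. By (b), the spectrum $(\tau_{<c}k^b\otimes_R\THH(B))^{S^1}$ lies in degrees $\leq c-1+s=d-1$. Thus $\eta$ lifts uniquely to a genuine morphism $\Sp[d]\to\bk\otimes_R\THH(B)$. Together with evaluation, this gives the refinement
$$\THH(\TT_B)[d]\longrightarrow\bk\otimes_R\THH(B)\otimes_R\THH(\TT_B)\longrightarrow\bH.$$

The structure $t_\eta$ is Calabi-Yau by the formal argument of \cite[Thm.~3.1]{bd1}. Namely, for $E,F\in\TT_B(A)$ its pairing corresponds to the map
$$B^![d]\otimes_{B^e}\Hom_A(E,F)\xrightarrow{\ \eta\ }B\otimes_{B^e}\Hom_A(E,F),$$
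whose source is $\Hom_{B\otimes A}(E,F)[d]$ and whose target is $\Hom_{B\otimes A}(F,E)^\vee$. So corollary \ref{c1} applies. Finally, if $B$ is flat in degree $0$ and $V$ is a $k$-module, then $\HH(B)\otimes_kV\simeq\Hom_{B^e}(B,B\otimes V)[d]$ lies in degrees $\leq d$. \fin

\section{Optimality}

\begin{thm}\label{t4}
Let $k=\mathbb{F}_p$.
\begin{enumerate}
\item If $p=2$, the stack $\M^k$ of perfect complexes has no shifted symplectic structure.
\item If $p$ is odd, there is a proper Calabi-Yau dg-algebra $B$ of dimension $3-2p$ such that $\M^B$ has no shifted symplectic structure.
\item If $p$ is odd, there is a morphism $f:T\to T'$ of proper dg-algebras, with a Calabi-Yau structure of dimension $d=5-2p$, such that $\pi_i\THH(f)=0$ for $i<5-2p-d$ and the conclusion of theorem \ref{t2} fails. More precisely, for $p\geq5$ the $2$-form $\pi_2(t'(Ch(\mathcal E')))$ on $\M^{T'}$ is not closed. For $p=3$ we have $T'=0$, and the corresponding $2$-form on $\M^T$ is not closed.
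\end{enumerate}
\end{thm}

Part $(1)$ is elementary. At a line bundle the tangent complex is $k[1]$, so a symplectic form must have degree $2$. Its value at this point lies in $\wedge^2(k[-1])[2]=\Sym^2(k)$. This is a quadratic form in one variable, and the pairing is its polarization, which is zero in characteristic $2$.

From now on $p$ is odd. Degrees of forms and cochains are cohomological.

\medskip
\textbf{A test stack.} Fix $2\leq j<p$, and write $p=mj+i$ with $0<i<j$. Let $Z$ be the fibre of
$$x^j:K(\Ga,2)\longrightarrow K(\Ga,2j),$$
where $x$ is the tautological class. The usual simplicial models present $Z$ by a cosimplicial polynomial algebra $D^\bullet$. Its generators form cosimplicial vector spaces $X\simeq k[-2]$ and $Y\simeq k[1-2j]$. In the normalized dg-algebra $(D,\delta)$, the tautological cochains $x$ and $\xi$ satisfy $\delta\xi=x^j$. We give $X$ weight $1$ and $Y$ weight $j$. A subscript $p$ denotes the part of weight $p$.

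\begin{lem}\label{l3}
In weights less than $p$, we have $H^*(Z,\OO)=k[x]/x^j$. The space $\bigoplus_qH^*(Z,\Omega^q)_p$ has a basis consisting of two classes in $H^2(\OO)$ and $H^3(\OO)$, two classes in $H^{p+1}(\Omega^p)$ and $H^{p+2}(\Omega^p)$, and
$$\alpha\in H^{2p-m}(\Omega^m),\qquad\beta\in H^{2p-m}(\Omega^{m+1}).$$
Neither $\alpha$ nor $\beta$ is closed.
\end{lem}

\textit{Proof:} D\'ecalage gives $\wedge^qX\simeq\Sym^q(k[-1])[-q]$, and $\Sym^q(k[-1])$ computes the weight $q$ part of $H^*(\Ga,k)$. That part vanishes for $1<q<p$. For $q=p$ it has one class in each of the degrees $1$ and $2$ \cite[I.4.27]{ja}. The Koszul complex then gives a triangle
$$X\otimes\Sym^{p-1}X\longrightarrow\Sym^pX\longrightarrow\wedge^pX[p-1].$$
So $H^*(\Sym^pX)$ is spanned by $x^p$ and two classes of degrees $2$ and $3$.

Filter $\Omega^q(D^\bullet)_p$ by the degree in $Y$. Apart from $\Sym^pX$ and $\wedge^pX$, only symmetric and exterior powers of order less than $p$ occur, and these are computed as in characteristic zero. The first page thus consists of the four classes just found and of the weight $p$ part of the free graded commutative algebra on $x,\xi,dx,d\xi$. Its differential is given by $\xi\mapsto x^j$ and $d\xi\mapsto\pm jx^{j-1}dx$. This algebra is quasi-isomorphic to
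$$k[x]/x^j\otimes\wedge(dx)\otimes k[d\xi].$$
The only monomials of weight $p$ here are $\alpha=x^i(d\xi)^m$ and $\beta=x^{i-1}dx\,(d\xi)^m$. There is no room for further differentials. The same computation gives $H^*(Z,\OO)$ in lower weights.

The Cartier isomorphism, applied to each $D^n$, shows that the de Rham cohomology of $Z$ in weight $p$ is built from $X$ and $X[-1]$. It therefore vanishes above degree $3$. In the Hodge to de Rham spectral sequence, $\alpha$ and $\beta$ have total degrees $2p$ and $2p+1$. The two $p$-forms have total degrees $2p+1$ and $2p+2$. Nothing can hit $\alpha$, so it supports a non-zero differential. The class of total degree $2p+2$ must be hit, and only $\beta$ can hit it. Since closed forms are permanent cycles, neither $\alpha$ nor $\beta$ is closed. \fin

\textbf{Mapping $Z$ to a stack of objects.} Let $\Lambda$ be a dg-algebra which is free on finitely many generators of cohomological degree $\geq2$ and positive weight, with decomposable differential. It is smooth, and $B=\End_\Lambda(k)$ is proper. The homology of $B$ has a basis consisting of $1$ and of one class in $H_{e-1}(B)$ for each generator of degree $e$. The $A_\infty$-structure on $H_*(B)$ is dual to the differential of $\Lambda$.

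The category $\Perf(B\otimes A)$ is the thick subcategory of $\TT_\Lambda(A)$ generated by the augmentation module $A$. As $A$ is connective, every algebra morphism $\Lambda\to A$ is homotopic to the augmentation, and so defines an object of this subcategory. A morphism $\varphi:\Lambda\to D$ therefore defines a map $Z\to\M^B$. Its tangent map at the base point is dual to the linear part of $\varphi$. For $\eta\in\HC_d^-(\Lambda)$, the structure $t_\eta$ restricts to $B$. By the definition of $t_\eta$, the associated $2$-form pulls back to $\pi_2(\varphi(\eta))$ on $Z$.

\medskip
\textit{Proof of $(2)$:} Take $j=p-1$, so that $\beta=dx\,d\xi$ is a $2$-form of degree $2p-1$. Let
$$\Lambda=k\langle x,\xi,\zeta\rangle,\qquad\delta\xi=x^{p-1},\qquad\delta\zeta=x\xi-\xi x,$$
with generators of degrees $2$, $2p-3$ and $2p-2$. In $D$, the cocycle $x\xi-\xi x$ has weight $p$ and degree $2p-1$. It is a coboundary by lemma \ref{l3}. We thus get $\varphi:\Lambda\to D$ sending $x$ to $x$ and $\xi$ to $\xi$.

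The minimal model of $B$ has a basis $1,e_x,e_\xi,e_\zeta$ in homological degrees $0$, $1$, $2p-4$, $2p-3$. Apart from the unit, its only operations are $m_{p-1}(e_x,\dots,e_x)=\pm e_\xi$ and the graded commutative product $e_xe_\xi=\pm e_\zeta$. Define $t$ on the normalized Hochschild complex as the coefficient of $e_\zeta$ on chains of length zero, and as zero on longer chains. Then $tb=0$, because $e_\zeta$ occurs only in graded commutative binary products. Also $t\mathsf B=0$, because $\mathsf B$ raises length. The pairing is perfect, so $B$ is Calabi-Yau of dimension $3-2p$.

At the free module, the tangent complex of $\M^B$ is $B[1]$. For degree reasons, a non-degenerate $2$-form must have degree $2p-1$ and must pair $e_x$ non-trivially with $e_\xi$. These are the images of the two tangent vectors of $Z$, whose weights add up to $p$. The weight $p$ part of the pull-back of the form to $Z$ is therefore a non-zero multiple of $\beta$. By lemma \ref{l3}, the form is not closed. \fin

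For $(3)$ we use the following device. Let $B$ be proper, with a pre-Calabi-Yau structure $t$ of dimension $-n$. The square-zero extension $B'=B\oplus B^\vee[n]$ has a strict trace $t_{can}(b,\phi)=\phi(1)$. Let $pr:B'\to B$ be the projection. Then
$$t'=t_{can}+t\circ pr$$
is a Calabi-Yau structure on $B'$, since the matrix of its pairing is block triangular with invertible blocks. It restricts to $t$ on $B$. So if the $2$-form of $t$ is not closed, neither is that of $t'$.

\medskip
\textit{Proof of $(3)$ for $p\geq5$:} Take $j=(p-1)/2$, so that $\alpha$ is a $2$-form of degree $2p-2$. Put $n=2p-4$.

In weights $\leq p$, the cohomology of $D$ is $k[x]/x^j\oplus U$, where $U=k[-2]\oplus k[-3]$ has weight $p$. An $r$-ary product of positive powers of $x$, of total weight $w$, has degree $2w+2-r\geq w+2$. For $r\geq3$ and $w\leq p$ there is no cohomology in that degree. Hence $D$ is formal in weights $\leq p$. Let $\varphi:\Lambda\to D$ be the part of a minimal model generated in weights $\leq p$. The periodic resolution of $k$ over $k[x]/x^j$ gives generators of weights $1,j,j+1,2j,2j+1$, and of degrees
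$$2,\quad2j-1,\quad2j,\quad4j-3,\quad4j-2=n.$$
The space $U$ gives two more, of degrees $2$ and $3$. So for $B=\End_\Lambda(k)$, the complex $B/k$ has homology in degrees $1,\dots,n-1$ only.

By Eilenberg-Zilber, and since the normalized Hochschild complex has finite length in each weight, we have
$$\Gamma(Z,\HH(\OO))_p\simeq\HH(\Lambda)_p\simeq\HH(k[x]/x^j)_p\oplus\big(U\otimes k[S^1]\big).$$
The map $(\pi_q)_{q<p}$ from the left-hand side to $\bigoplus_{q<p}\Gamma(Z,\Omega^q[q])_p$ has fibre $\Gamma(Z,\Omega^p[p])_p$, whose cohomology lies in degrees $1$ and $2$. On the right, the first summand lies in degrees $\geq p$ and the second in degrees $\leq3$. So the cohomology of the first summand is spanned by lifts $\tilde\alpha$ and $\tilde\beta$ of $\alpha$ and $\beta$, of degrees $n$ and $n-1$.

The only obstruction to lifting $\tilde\alpha$ to negative cyclic homology is $\mathsf B\tilde\alpha\in k\tilde\beta$. Its image under $\pi_3$ is $d\alpha$. This is a closed multiple of $\beta$, hence zero. We obtain $\eta\in\HC^-_{-n}(\Lambda)$, of weight $p$, with $\pi_2(\varphi(\eta))=\alpha$. By lemma \ref{l3}, the $2$-form of $t=t_\eta$ on $\M^B$ is not closed. Neither is that of $t'$ on $\M^{B'}$.

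Let $f$ be the inclusion of $T=k\oplus(B/k)^\vee[n]$ in $T'=B'$. The trace $t_{can}$ vanishes strictly on $T$. The restriction of $t\circ pr$ to $T$ factors through the restriction of $t$ to $k$. The latter is null, because the augmentation of $\Lambda$ kills $\eta$. This gives a pre-Calabi-Yau structure on $f$ of dimension $d=1-n=5-2p$.

The pairing $T\otimes(T'/T)\to k[n]$ defined by $t_{can}$ is perfect. The contribution of $t$ to it factors through $B/k\to k[n]$, which is zero for degree reasons. So the structure is Calabi-Yau. Finally, $T$ and $T'$ are connective with $H_0=k$. Hence $\THH(T)\to\THH(T')$ is a map of connective spectra which is bijective on $\pi_0$. Its fibre vanishes below degree $0=5-2p-d$. \fin

\textit{Proof of $(3)$ for $p=3$:} Let $B=k[\epsilon]/\epsilon^4$, in degree $0$. Let $t:\Omega^1_B\to k$ be the coefficient of $\epsilon^2d\epsilon$ in a K\"ahler form. It kills exact forms, so it defines a pre-Calabi-Yau structure of dimension $-1$. Let $G$ be the algebraic group of units of $B$. On $BG\to\M^B$, the Hochschild class of the universal object is
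$$[g_1|\dots|g_r]\longmapsto(g_1\cdots g_r)^{-1}\otimes g_1\otimes\dots\otimes g_r.$$
By the Alexander-Whitney formula, the $2$-form is represented up to sign by the cocycle
$$\omega=\tfrac12\,t\big(g_1^{-1}d_Bg_1\cdot g_2^{-1}d_Gg_2\cdot g_3^{-1}d_Gg_3\big)\in\Omega^2(G^3).$$
Here $d_B$ and $d_G$ are the differentials along $B$ and along $G^3$. Restriction to the identity maps $H^3(BG,\Omega^3)$ to $\Sym^3(B^\vee)$. It sends $d_G\omega$ to the cubic form $v\mapsto\pm\frac12t(v^2dv)$, which is non-zero at $v=\epsilon$. So $\omega$ is not closed.

We take for $T$ the extension $B\oplus B^\vee[1]$ with the Calabi-Yau structure above, and $T'=0$. Then $d=-1$, and $\THH(T)$ vanishes below degree $0=5-2p-d$. \fin

\end{document}
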